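\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}
\title[Sobolev inequalities on projective spaces]{\textbf{Optimal Sobolev inequalities on real projective spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the second best constant in the sharp Sobolev inequality on the real projective space $\RP^n$, for every $n\ge3$. It equals $V^{-2/n}$, where $V$ is the volume, and the extremal functions are the constants. An extremizing sequence either converges to a constant or blows up at one point. We also prove an inequality of every order $0<2s<n$, $n\ge2$, for even functions on the sphere, which has the optimal leading coefficient and is an equality on constants. For $s<1$ it gives the fractional Aubin inequality for even functions with both constants optimal, and in particular an optimal improvement of the Sobolev trace inequality on the ball.
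\end{abstract}

\maketitle

\noindent\textbf{Keywords}\ \ Second best constant, Real projective space, Aubin inequality, Hardy-Littlewood-Sobolev inequality

\smallskip
\noindent{\small\bf Mathematics Subject Classification:} 46E35, 58J05, 35B44

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$. We are concerned with the inequality
\begin{equation}\label{AB}
\|u\|_{L^{\frac{2n}{n-2}}(M)}^2\le K_n^2\int_M|\nabla u|^2dv_g+B\int_Mu^2dv_g,\qquad u\in H^1(M).
\end{equation}
Here $K_n^2=\frac{4}{n(n-2)}\omega_n^{-2/n}$ is the Euclidean Sobolev constant and $\omega_n$ is the volume of the unit sphere $\Sn$. The first constant cannot be lowered. Hebey and Vaugon \cite{HV96} proved that \eqref{AB} holds for some $B$, and the least admissible value $B_0(M)$ is called the second best constant. Computing it and finding its extremal functions are among the questions of the AB program, see \cite{H99,DH02}. On the round sphere $B_0=\omega_n^{-2/n}$. To our knowledge the value has remained unknown for the simplest quotient of the sphere, the real projective space. We solve this problem and treat its analogues of other orders.

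Functions on $\RP^n$ are identified with even functions on $\Sn$. From now on $\mu$ is the uniform probability measure on $\Sn$, the norms $\|\cdot\|_p$ and the product $\langle\cdot,\cdot\rangle$ refer to $\mu$, and
$$\bar u:=\int_{\Sn}u\,d\mu,\qquad c:=2^{2/n}.$$

\subsection{For the Laplacian}

Give $\RP^n$ its metric of curvature one, so that its volume is $\omega_n/2$. The known estimates are
\begin{equation}\label{old}
2^{2/n}\omega_n^{-2/n}\le B_0(\RP^n)\le\frac{n+2}{n-2}\,\omega_n^{-2/n}.
\end{equation}
The lower bound is obtained by taking $u=1$, and the upper bound is due to Hebey and Vaugon \cite{HV92}, see also \cite{H99}. For $n\ge4$ a theorem of Djadli and Druet \cite{DD01} provides an extremal function, but does not identify it. Our first theorem shows that the lower bound is the true value.

\begin{theorem}\label{T1}
Let $n\ge3$ and $q=\frac{2n}{n-2}$, and put
$$Q_1(u):=2^{-2/n}\frac{4}{n(n-2)}\|\nabla u\|_2^2+\|u\|_2^2.$$

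(i). There is $\kappa=\kappa(n)>0$ such that every even $u\in H^1(\Sn)$ satisfies
\begin{equation}\label{main1}
\|u\|_q^2+\kappa\|u-\bar u\|_2^2\le Q_1(u).
\end{equation}

(ii). $B_0(\RP^n)=(\omega_n/2)^{-2/n}$, and the only extremal functions are the constants.

(iii). Let $u_j$ be even, with $\|u_j\|_q=1$ and $Q_1(u_j)\to1$. Along a subsequence, either $u_j\to\pm1$ in $H^1(\Sn)$, or $u_j\rightharpoonup0$ and $|u_j|^qd\mu\rightharpoonup\frac12(\delta_{x_0}+\delta_{-x_0})$ for some $x_0\in\Sn$.
\end{theorem}

The factor $2^{-2/n}$ goes back to Aubin \cite{A79}. Assuming that $|u|^qd\mu$ has its centre of mass at the origin, he obtained it up to an arbitrary $\epsilon>0$, at the cost of a large constant in front of $\|u\|_2^2$. Hang and Wang \cite{HW22} extended this to higher moments. In dimension two the corresponding exponential inequality holds without either loss. This was proved by Osgood, Phillips and Sarnak \cite{OPS88} for even functions, and by Gui and Moradifam \cite{GM18} under the centre of mass condition. Theorem \ref{T1} is the higher dimensional counterpart of the first of these two results. Our proof does not cover the weaker centre of mass condition.

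The geometric ingredient is the solution of the isoperimetric problem in $\RP^n$, due to Ritor\'e and Ros \cite{RR92} for $n=3$ and to Viana \cite{V23} in general. We deduce from it that the isoperimetric profile of $\RP^n$ exceeds that of the round sphere of the same volume by a definite amount. Transferring Sobolev inequalities from a sphere through such a comparison is a classical method, see Ilias \cite{I83} and B\'erard, Besson and Gallot \cite{BBG85}.

\subsection{For operators of arbitrary order}

Let $n\ge2$, $0<s<\frac n2$ and $q=\frac{2n}{n-2s}$. For $\lambda\ge0$ define
\begin{equation}\label{symbol}
b:=\frac{n-1}2,\quad z:=\sqrt{\lambda+b^2},\quad
\varphi_s(\lambda):=\frac{\Gamma(z+\frac12+s)}{\Gamma(z+\frac12-s)},\quad
a_s(\lambda):=\frac{\varphi_s(\lambda)}{\varphi_s(0)}.
\end{equation}
Then $A_s:=a_s(-\Delta)$ is the conformally covariant operator of order $2s$ on $\Sn$, normalized by $A_s1=1$. The kernel of its inverse is a multiple of $|x-y|^{2s-n}$. Lieb's sharp Hardy-Littlewood-Sobolev (HLS) inequality \cite{L83} and its dual form \cite{B93} are
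\begin{equation}\label{HLS}
\langle f,A_s^{-1}f\rangle\le\|f\|_{q'}^2,\qquad \|u\|_q^2\le\langle u,A_su\rangle,
\end{equation}
where $q'=\frac{2n}{n+2s}$. For even functions we show that $-\Delta$ may be replaced by $-2^{-2/n}\Delta$.

\begin{theorem}\label{T2}
Let $n\ge2$, $0<s<\frac n2$ and $q=\frac{2n}{n-2s}$.

(i). Every even $u\in H^s(\Sn)$ satisfies
\begin{equation}\label{main2}
\|u\|_q^2\le\big\langle u,a_s(-2^{-2/n}\Delta)u\big\rangle,
\end{equation}
with equality for constants. The leading coefficient is optimal: an inequality $\|u\|_q^2\le\theta\langle u,A_su\rangle+C\|u\|_2^2$ for all even $u$ requires $\theta\ge2^{-2s/n}$.

(ii). If $s<1$, there is $\kappa=\kappa(n,s)>0$ such that every even $u\in H^s(\Sn)$ satisfies
\begin{equation}\label{main3}
\|u\|_q^2+\kappa\|u-\bar u\|_2^2\le Q_s(u):=2^{-2s/n}\langle u,A_su\rangle+(1-2^{-2s/n})\|u\|_2^2.
\end{equation}
Neither coefficient in $Q_s$ can be lowered, even with $\kappa=0$.

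(iii). If $s<1$, then (iii) of Theorem \ref{T1} holds with $Q_s$ and $H^s$ in place of $Q_1$ and $H^1$.
\end{theorem}

The fractional Aubin inequality with an $\epsilon$ and an unspecified second constant was proved by Jin, Li and Xiong \cite{JLX15}. The operator $A_{1/2}$ has eigenvalue $1+\frac{2k}{n-1}$ on spherical harmonics of degree $k$. Hence \eqref{main3} and the Dirichlet principle give
$$\|U|_{\Sn}\|_{\frac{2n}{n-1}}^2\le2^{-1/n}\frac{2}{(n-1)\omega_n}\int_{\mathbb B^{n+1}}|\nabla U|^2dx+\|U|_{\Sn}\|_2^2$$
for all even $U\in H^1(\mathbb B^{n+1})$. Without the factor $2^{-1/n}$ this is the sharp trace inequality of Escobar \cite{E88} and Beckner \cite{B93}.

For $s>1$ the P\'olya-Szeg\H o principle is not available, so we work with the integral operator $A_s^{-1}$. We build it from resolvents of the Laplacian and compare concentrations at each step. This technique comes from Talenti \cite{T76} and from Alvino, Trombetti and Lions \cite{ATL90}; see \cite{Be86} for related comparisons of heat kernels on manifolds. We do not classify the equality cases of \eqref{main2} when $s>1$.

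\section{The optimal inequality for the Laplacian}

Let $\sigma$ be $(n-1)$-dimensional Hausdorff measure divided by $\omega_n$. For an open set $E\subset\Sn$ with smooth boundary put $P(E):=\sigma(\partial E)$. Let $I(m)$ be the value of $P$ on a spherical cap of measure $m$, and let $\ell(m):=\min\{m,1-m\}$.

We start from the following theorem of Viana \cite{V23}. It is classical for $n=2$.

\begin{lemma}\label{Viana}
Let $n\ge2$. Among the regions of $\RP^n$ of any given volume in $(0,\omega_n/2)$, the least perimeter is attained by a tubular neighbourhood of a projective subspace $\RP^j$, for some $0\le j\le n-1$.
\end{lemma}

\begin{lemma}\label{profile}
Let $n\ge2$. There is $\epsilon_n>0$ such that every open set $E=-E$ with smooth boundary and $\mu(E)=m\in(0,1)$ satisfies
\begin{equation}\label{iso}
P(E)^2\ge c\,I(m)^2+\epsilon_n\ell(m)^2.
\end{equation}
\end{lemma}

\begin{proof}
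By Lemma \ref{Viana} we may assume that $E$ is a tube about a great subsphere $\mathbb S^j$. The distance to $\mathbb S^j$ has probability density proportional to $\cos^jt\,\sin^{n-1-j}t$ on $(0,\frac\pi2)$.

Put $\gamma:=\frac{n-2}n$. Given a smooth positive probability density $h(t)^{n-1}$ on an interval $(0,T)$, regard $y=h^n$ as a function of $m=\int_0^th^{n-1}$. Then $y'(m)=nh'(t)$, and so
\begin{equation}\label{ode}
y''=-nKy^{-\gamma},\qquad K:=-h''/h.
\end{equation}
For the distance to a point of $\Sn$, $h$ is a multiple of $\sin t$. Thus $Y:=I^{n/(n-1)}$ satisfies
$$Y''=-nY^{-\gamma},\qquad Y(0)=Y(1)=0,\qquad Y(m)\le C_nm.$$
In particular $Y$ and $I$ are concave. Both are symmetric about $m=\frac12$.

(I). The case $1\le j\le n-2$.

Here $n\ge3$, and $h$ is a multiple of $\cos^\alpha t\,\sin^{1-\alpha}t$ with $\alpha=\frac j{n-1}$. Differentiation gives
$$K=1+\alpha(1-\alpha)(\tan t+\cot t)^2\ge1+\frac{4(n-2)}{(n-1)^2}>k:=1+\frac2n>c.$$
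The function $y_k:=k^{\frac n{2(n-1)}}Y$ solves $y_k''=-nky_k^{-\gamma}$, and both $y$ and $y_k$ vanish at $0$ and $1$. At a positive maximum of $y_k-y$ we would have
$$0\ge y_k''-y''=n(Ky^{-\gamma}-ky_k^{-\gamma})>0.$$
Hence $y\ge y_k$. Since $y=P(E)^{n/(n-1)}$, this says that $P(E)^2\ge kI(m)^2$. Concavity gives $I\ge2I(\frac12)\ell$, and \eqref{iso} follows because $k>c$.

(II). The cases $j=0$ and $j=n-1$.

These are exchanged by taking complements, so let $j=0$. Then $E$ is a pair of caps and $P(E)=2I(m/2)$. Put $X:=2Y(m/2)$. Since $I^2=Y^{1+\gamma}$ and $2^{1+\gamma}c=4$,
$$P(E)^2-cI(m)^2=c\big(X^{1+\gamma}-Y(m)^{1+\gamma}\big).$$
Concavity gives $X\ge2Y(\frac12)m$, and
$$X-Y(m)=\int_0^m\min\{t,m-t\}\,\big(-Y''(t)\big)dt\ge\frac{nm^2}4(C_nm)^{-\gamma}.$$
Therefore $X^{1+\gamma}-Y(m)^{1+\gamma}\ge X^\gamma(X-Y(m))$ is at least a positive multiple of $m^2$.
\end{proof}

We shall rearrange only polynomials. A polynomial $v$ which is not constant on $\Sn$ has finitely many critical values there, and its level sets have measure zero. So $t\mapsto\mu(\{v>t\})$ is a decreasing homeomorphism of $[\min v,\max v]$ onto $[0,1]$. Denote its inverse by $v^*$. For constant $v$ put $v^*=v$.

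By the coarea formula, for nonconstant $v$ the function $v^*$ is $C^1$ outside a finite set, with
$$\frac1{|(v^*)'(m)|}=\int_{\{v=t\}}\frac{d\sigma}{|\nabla v|},\qquad t=v^*(m).$$
If $v$ is also even, the Cauchy-Schwarz inequality and Lemma \ref{profile} yield
\begin{equation}\label{level}
\big(cI(m)^2+\epsilon_n\ell(m)^2\big)|(v^*)'(m)|\le\int_{\{v=v^*(m)\}}|\nabla v|\,d\sigma
\end{equation}
for all but finitely many $m$. Let $D_m$ be the cap of measure $m$ about the north pole, and let $v^\sharp$ be the function on $\Sn$ equal to $v^*(m)$ on $\partial D_m$, extended continuously to the poles. It has the same distribution as $v$.

\medskip
\noindent{\bf Proof of (i) of Theorem \ref{T1}}. Even polynomials are dense among even functions in $H^1(\Sn)$, so let $u$ be a nonconstant even polynomial. The coarea formula and \eqref{level} give
\begin{equation}\label{PS}
\|\nabla u\|_2^2\ge c\int_0^1I^2|(u^*)'|^2dm+\epsilon_n\int_0^1\ell^2|(u^*)'|^2dm.
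\end{equation}
The function $u^\sharp$ is continuous, and it is $C^1$ away from the poles and finitely many latitudes. The first integral in \eqref{PS} is its Dirichlet integral. Hence $u^\sharp\in H^1(\Sn)$. Since $A_1=1-\frac4{n(n-2)}\Delta$, \eqref{HLS} gives
\begin{equation}\label{sphere}
\|u\|_q^2\le\frac4{n(n-2)}\int_0^1I^2|(u^*)'|^2dm+\|u\|_2^2.
\end{equation}

For the second integral put $g:=u^*-u^*(\frac12)$. The identity $\int_0^{1/2}g^2=-2\int_0^{1/2}mgg'$ implies $\int_0^{1/2}g^2\le4\int_0^{1/2}m^2g'^2$. The same argument applies on $(\frac12,1)$. Thus
\begin{equation}\label{Hardy}
4\int_0^1\ell^2|(u^*)'|^2dm\ge\int_0^1g^2dm\ge\|u-\bar u\|_2^2.
\end{equation}
Now \eqref{PS}, \eqref{sphere} and \eqref{Hardy} give \eqref{main1} with $\kappa=\frac{\epsilon_n}{cn(n-2)}$. \hfill$\Box$

\medskip
\noindent{\bf Proof of (ii) of Theorem \ref{T1}}. Let $V=\omega_n/2$. After division by $V^{1-2/n}$, inequality \eqref{AB} on $\RP^n$ becomes
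$$\|u\|_q^2\le K_n^2V^{2/n}\|\nabla u\|_2^2+BV^{2/n}\|u\|_2^2,\qquad u\ \text{even}.$$
We have $K_n^2V^{2/n}=2^{-2/n}\frac4{n(n-2)}$. By (i), the value $B=V^{-2/n}$ is admissible, and with this value equality forces $u=\bar u$. Constants give equality, so no smaller $B$ is admissible. \hfill$\Box$

\medskip
\noindent{\bf Proof of (iii) of Theorem \ref{T1}}. The sequence is bounded in $H^1$, and $\|u_j-\bar u_j\|_2\to0$ by (i). Passing to a subsequence, $u_j$ converges to a constant $t$ weakly in $H^1$ and almost everywhere. Put $w_j:=u_j-t$. Then
$$\|w_j\|_q^q\to1-|t|^q,\qquad Q_1(w_j)\to1-t^2,$$
the first limit being the Brezis-Lieb lemma \cite{BL83}. Applying (i) to $w_j$ we get
$$t^2+(1-|t|^q)^{2/q}\le1.$$
As $q>2$, either $|t|=1$ or $t=0$. In the first case $Q_1(w_j)\to0$, which is strong convergence.

Let $t=0$. We may assume that $|u_j|^qd\mu$ converges weakly to an even probability measure $\nu$. Take a smooth even $\eta:\Sn\to[0,\frac\pi2]$, and set $\chi_1=\cos\eta$ and $\chi_2=\sin\eta$. Since $u_j\to0$ in $L^2$,
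\begin{equation}\label{IMS}
Q_1(\chi_1u_j)+Q_1(\chi_2u_j)=Q_1(u_j)+o(1).
\end{equation}
By (i) and H\"older's inequality,
$$1\ge\sum_{i=1}^2\Big(\int\chi_i^q\,d\nu\Big)^{2/q}\ge\sum_{i=1}^2\int\chi_i^2\,d\nu=1.$$
Equality holds in H\"older's inequality, so $\eta$ is constant on the support of $\nu$. These functions $\eta$ separate the points of $\RP^n$. Hence $\nu=\frac12(\delta_{x_0}+\delta_{-x_0})$ for some $x_0$. \hfill$\Box$

\section{The optimal inequality for operators of arbitrary order}

Call a function on $\Sn$ zonal if it depends only on $x_{n+1}$. For an even polynomial $f$ and a continuous zonal function $g$, write $f\preceq g$ if $\bar f=\bar g$ and
\begin{equation}\label{order}
\int_Ef\,d\mu\le\int_{D_{\mu(E)}}g\,d\mu\quad\text{for every measurable }E\subset\Sn.
\end{equation}
Condition \eqref{order} is equivalent to $\int_0^mf^*\le\int_{D_m}g\,d\mu$ for all $m$. In particular $f\preceq f^\sharp$. The next lemma shows that resolvents preserve this relation, with a gain of the factor $c$.

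\begin{lemma}\label{resolvent}
If $f\preceq g$ and $\tau>0$, then $(\tau-c^{-1}\Delta)^{-1}f\preceq(\tau-\Delta)^{-1}g$.
\end{lemma}

\begin{proof}
The function $v:=(\tau-c^{-1}\Delta)^{-1}f$ is an even polynomial. The function $w:=(\tau-\Delta)^{-1}g$ is zonal and belongs to $W^{2,p}$ for all $p<\infty$, hence to $C^1$. Their means are equal. Put
$$F(m)=\int_0^mf^*,\quad V(m)=\int_0^mv^*,\quad G(m)=\int_{D_m}g\,d\mu,\quad W(m)=\int_{D_m}w\,d\mu.$$
Then $W\in C^2(0,1)$, and integrating the equation for $w$ over $D_m$ gives
$$-I^2W''+\tau W=G.$$
Suppose that $v$ is not constant. By \eqref{level} and the divergence theorem,
$$-cI(m)^2V''(m)\le\int_{\{v>v^*(m)\}}(-\Delta v)\,d\mu\le c\big(F(m)-\tau V(m)\big)$$
for all but finitely many $m$. If $v$ is constant, the two outer terms vanish, so the same conclusion holds.

Since $F\le G$, the $C^1$ function $Z:=V-W$ satisfies $I^2Z''\ge\tau Z$ outside a finite set, and $Z(0)=Z(1)=0$. On a component of $\{Z>0\}$ it would be convex and vanish at both ends. This is impossible, so $V\le W$.
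\end{proof}

To apply the lemma we express $1/a_s$ through resolvents.

\begin{lemma}\label{factor}
Write $s=r+k$, where $0<r\le1$ and $k\ge0$ is an integer. There are $\tau_1,\dots,\tau_k>0$ and a positive measure $\rho$ on $(0,\infty)$, with $\int\tau^{-1}d\rho<\infty$, such that
\begin{equation}\label{Stieltjes}
\frac1{a_s(\lambda)}=\Big(\prod_{j=1}^k\frac1{\lambda+\tau_j}\Big)\int_0^\infty\frac{d\rho(\tau)}{\lambda+\tau},\qquad\lambda\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The functional equation of $\Gamma$ gives $\varphi_s(\lambda)=\varphi_r(\lambda)\prod_{j=1}^k(\lambda+\tau_j)$, where
$$\tau_j=\Big(\frac n2-r-j\Big)\Big(\frac n2+r+j-1\Big)>0.$$
It remains to represent $1/\varphi_r$. We use the following fact \cite[Theorems 6.2 and 7.3]{SSV}. If $\varphi$ is holomorphic on $\mathbb C\setminus(-\infty,0]$, positive on $(0,\infty)$, and maps the upper half-plane into itself, then
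\begin{equation}\label{rep}
\frac1{\varphi(\lambda)}=C_0+\int_{[0,\infty)}\frac{d\rho(\tau)}{\lambda+\tau}
\end{equation}
for a constant $C_0\ge0$ and a positive measure $\rho$.

The first two hypotheses are clear for $\varphi_r$. If $\operatorname{Im}\lambda>0$, then $z$ in \eqref{symbol} lies in the open first quadrant. By Euler's product formula, an argument of $\varphi_r(\lambda)$ is
$$\sum_{i=0}^\infty\Big[\arg\big(z+\tfrac12-r+i\big)-\arg\big(z+\tfrac12+r+i\big)\Big],$$
with all arguments taken in $(0,\pi)$. Each term is positive and increasing in $r$. For $r=1$ the series telescopes to $\arg(z-\frac12)+\arg(z+\frac12)$. This is less than $\pi$, because $z^2-\frac14$ has positive imaginary part. Hence $\operatorname{Im}\varphi_r(\lambda)>0$, and \eqref{rep} holds for $\varphi_r$.

Since $\varphi_r(\lambda)\to\infty$ as $\lambda\to\infty$, we have $C_0=0$. Since $\varphi_r(0)>0$, the measure has no atom at $0$ and $\int\tau^{-1}d\rho<\infty$. Multiplying $\rho$ by $\varphi_s(0)$ gives \eqref{Stieltjes}.
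\end{proof}

\noindent{\bf Proof of (i) of Theorem \ref{T2}}. Put $T:=a_s(-c^{-1}\Delta)$.

\noindent\textbf{Step 1.} We prove the improved HLS inequality
\begin{equation}\label{dual}
\langle f,T^{-1}f\rangle\le\|f\|_{q'}^2
\end{equation}
for even polynomials $f$. Starting from $f\preceq f^\sharp$, apply Lemma \ref{resolvent} with $\tau_1,\dots,\tau_k$ in turn. Then apply it with an arbitrary $\tau>0$ and integrate \eqref{order} against $d\rho(\tau)$. The integrals converge uniformly on $\Sn$, since both resolvents have norm $1/\tau$ on $L^\infty$. By \eqref{Stieltjes},
$$v:=T^{-1}f\ \preceq\ w:=A_s^{-1}f^\sharp.$$
Let $t_0=\min f$. For $t_0<t<\max f$, the set $\{f^\sharp>t\}$ is the polar cap with the same measure as $\{f>t\}$. Therefore
\begin{align*}
\langle f,v\rangle&=t_0\bar v+\int_{t_0}^\infty\Big(\int_{\{f>t\}}v\,d\mu\Big)dt\\
&\le t_0\bar w+\int_{t_0}^\infty\Big(\int_{\{f^\sharp>t\}}w\,d\mu\Big)dt=\langle f^\sharp,A_s^{-1}f^\sharp\rangle.
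\end{align*}
Now \eqref{dual} follows from \eqref{HLS}.

\noindent\textbf{Step 2.} For even polynomials $u$ and $f$, the Cauchy-Schwarz inequality and \eqref{dual} give
$$\langle u,f\rangle^2\le\langle u,Tu\rangle\langle f,T^{-1}f\rangle\le\langle u,Tu\rangle\|f\|_{q'}^2.$$
Letting $f$ tend to the even function $|u|^{q-2}u$ in $L^{q'}$, we obtain \eqref{main2}. It extends to all even $u\in H^s$ by density. Constants give equality because $a_s(0)=1$.

\noindent\textbf{Step 3.} We check the leading coefficient. Stirling's expansion gives $\varphi_s(\lambda)=z^{2s}(1+O(z^{-2}))$, so
\begin{equation}\label{asym}
a_s(\lambda/c)=2^{-2s/n}a_s(\lambda)+O(\lambda^{s-1})\quad\text{as }\lambda\to\infty.
\end{equation}
Thus the leading part of $T$ is $2^{-2s/n}A_s$. To see that this cannot be improved, take the standard extremals of \eqref{HLS},
$$w_t(x)=\Big(\frac{\sqrt{1-t^2}}{1-tx_{n+1}}\Big)^{\frac{n-2s}2},\qquad0<t<1.$$
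They satisfy $A_sw_t=w_t^{q-1}$ and $\|w_t\|_q=1$. As $t\to1$ they tend to zero uniformly outside any neighbourhood of the north pole. It follows that $\|w_t\|_2\to0$ and $\int w_t^{q-1}(x)w_t(-x)\,d\mu\to0$. The even functions $u_t(x):=w_t(x)+w_t(-x)$ therefore satisfy
$$\langle u_t,A_su_t\rangle\to2,\qquad\|u_t\|_2\to0,\qquad\|u_t\|_q^q\ge2.$$
This forces $\theta\ge2^{2/q-1}=2^{-2s/n}$. \hfill$\Box$

\begin{remark}
As in \cite{B93}, one may let $s\to\frac n2$. Apply \eqref{main2} to $1+u/q$, where $u$ is an even polynomial with $\bar u=0$. For fixed $\lambda>0$ we have $a_s(\lambda)/q\to\varphi_{n/2}(\lambda)/n!$. Comparing the terms of order $1/q$ gives
$$\log\int_{\Sn}e^u\,d\mu\le\frac1{2\,n!}\big\langle u,\varphi_{n/2}(-2^{-2/n}\Delta)u\big\rangle.$$
For $n=2$ the right-hand side is $\frac18\|\nabla u\|_2^2$, which recovers the inequality of \cite{OPS88}.
\end{remark}

The passage from \eqref{main2} to \eqref{main3} rests on a monotonicity property of $a_s$.

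\begin{lemma}\label{mono}
Let $n\ge2$ and $0<s<1$. Then $\lambda^{-s}(a_s(\lambda)-1)$ is strictly increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\psi=\Gamma'/\Gamma$, and for $z>b$ put
$$d_s(z):=\frac{d}{dz}\log\varphi_s=\int_{-s}^s\psi'\big(z+\tfrac12+t\big)dt.$$
It suffices to prove that
\begin{equation}\label{goal}
\frac\lambda{2z}\,d_s(z)>s\Big(1-\frac1{a_s(\lambda)}\Big),\qquad\lambda=z^2-b^2>0.
\end{equation}
The function $\psi'(x)=\sum_{i\ge0}(x+i)^{-2}$ is convex and larger than $1/x$ on $(0,\infty)$. By convexity $d_s/(2s)$ is nondecreasing in $s$ and at least $\psi'(z+\frac12)$. Since $d_{1/2}=1/z$ and $b\ge\frac12$,
\begin{equation}\label{digamma}
\frac{2s}{z+b}<d_s(z)\le\frac{2s}z\qquad\text{for }0<s\le\tfrac12.
\end{equation}

(I). The case $s\le\frac12$.

Integrating $d_s\le1/z$ gives $a_s(\lambda)\le z/b$. So the right-hand side of \eqref{goal} is at most $s(z-b)/z$. By the lower bound in \eqref{digamma}, the left-hand side is larger than this.

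(II). The case $\frac12<s<1$.

Put $\beta=s-\frac12<b$. The functional equation of $\Gamma$ gives $\varphi_s\varphi_{1-s}=z^2-\beta^2$. As $\varphi_{1-s}$ is strictly increasing,
$$1-\frac1{a_s(\lambda)}<1-\frac{b^2-\beta^2}{z^2-\beta^2}=\frac\lambda{z^2-\beta^2}.$$
The same identity, together with \eqref{digamma} for $1-s$, gives
$$d_s(z)=\frac{2z}{z^2-\beta^2}-d_{1-s}(z)\ge\frac{2z}{z^2-\beta^2}-\frac{2(1-s)}z\ge\frac{2sz}{z^2-\beta^2}.$$
These two estimates imply \eqref{goal}.
\end{proof}

\noindent{\bf Proof of (ii) of Theorem \ref{T2}}. Since $c^{-s}=2^{-2s/n}$, we have $Q_s(u)-\langle u,Tu\rangle=\langle u,e(-\Delta)u\rangle$, where
$$e(\lambda):=c^{-s}\big(a_s(\lambda)-1\big)-\big(a_s(\lambda/c)-1\big).$$
Here $e(0)=0$, and $e>0$ on $(0,\infty)$ by Lemma \ref{mono}. By \eqref{asym} and $s<1$, $e(\lambda)\to1-c^{-s}>0$ as $\lambda\to\infty$. Hence $\kappa:=\inf_{\lambda\ge n}e(\lambda)$ is positive. The nonzero eigenvalues of $-\Delta$ are at least $n$, so
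$$Q_s(u)\ge\langle u,Tu\rangle+\kappa\|u-\bar u\|_2^2.$$
Together with (i) this proves \eqref{main3}. The first coefficient of $Q_s$ is optimal by Step 3 above. The second is optimal because $Q_s(1)=1$. \hfill$\Box$

\medskip
\noindent{\bf Proof of (iii) of Theorem \ref{T2}}. We follow the proof of (iii) of Theorem \ref{T1}, with \eqref{main3} in place of \eqref{main1}. Only the analogue of \eqref{IMS} needs to be checked. Since $\chi_1^2+\chi_2^2=1$,
$$Q_s(\chi_1u_j)+Q_s(\chi_2u_j)-Q_s(u_j)=2^{-2s/n}\sum_{i=1}^2\big\langle\chi_iu_j,[A_s,\chi_i]u_j\big\rangle.$$
Each commutator is a pseudodifferential operator of order $2s-1$, and is therefore compact from $H^s$ to $H^{-s}$. The right-hand side thus tends to zero when $u_j\rightharpoonup0$ in $H^s$. The rest of the argument is unchanged. \hfill$\Box$

\end{document}
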